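\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\down}{{\downarrow}}
\newcommand{\step}{\longrightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A Short Proof of Generalised Cut Elimination for MAV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deep inference system MAV combines multiplicative-additive linear logic
with the self-dual non-commutative connective of BV. Its generalised cut
elimination theorem says that cut, all other co-rules, and non-atomic axioms
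can be removed from proofs. Horne proved this through a splitting lemma with a
multiset termination measure. Atkey and Kokke gave a shorter proof, which builds
a $*$-autonomous model by the Chu construction.

We give a proof that needs neither the measure nor the model. A six-clause
recursion assigns a set of \emph{tests} to each structure $P$. One check for
each normal rule and equation shows that the tests of $P$ are exactly the $K$
for which $K\parr P$ has a normal proof. This is splitting for all connectives
at once, and it reduces the theorem to the four principal cases of cut.

\medskip\noindent
\emph{Keywords:} Linear Logic, Deep Inference, Splitting, Cut Elimination
\end{abstract}

\section{Introduction}

We give an elementary proof of generalised cut elimination for
Multiplicative-Additive System Virtual (MAV)~\cite{Horne}, the extension of
Guglielmi's BV~\cite{Guglielmi} by the additives of linear logic~\cite{Girard}.
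The statement we prove is the main theorem of Atkey and Kokke~\cite{AK}: every
structure provable in MAV has a normal proof. The argument is constructive and
assumes no results from the literature.

\subsection{Splitting, Models, and Deep Inference}

BV has a connective $\lhd$ for sequential composition, and Tiu~\cite{Tiu} showed
that its cut-free proofs must in general apply rules arbitrarily deep inside a
formula. Such proofs need not decompose a formula at its main connective, so
Gentzen's cut reductions do not apply directly.

Guglielmi's remedy is \emph{splitting}~\cite{Guglielmi}. If
$K\parr(P\lhd Q)$ has a normal proof, then $K$ can be rewritten to some
$K_1\lhd K_2$ such that $K_1\parr P$ and $K_2\parr Q$ have normal proofs, and
there are similar statements for the other connectives. The usual proof
examines how the last inference can overlap the chosen connective, modulo
associativity, commutativity and units. It applies the induction hypothesis to
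proofs that the induction hypothesis itself has produced, and so needs a
termination measure. For MAV, Horne~\cite{Horne} uses multisets of multisets of
natural numbers. Splitting has been extended to exponentials~\cite{GS},
nominal quantifiers~\cite{HTAC} and subatomic systems~\cite{ATG}, and it is still
the method used in recent work on BV~\cite{AS,ASZ}.

The simplest previous proof known to us is that of Atkey and Kokke~\cite{AK},
who follow the semantic method of Okada~\cite{Okada}. They define MAV-algebras
and prove the full system sound for them. They then turn normal proofs into such
an algebra in three stages: lower sets with Day products, lower sets closed
under $\with$, and the Chu construction~\cite{Barr}. The monoid structures and
their duoidal relationship are carried through each stage, and a last induction
reads normal proofs back from the model. Their development is checked in Agda.
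Hefford and Wilson~\cite{HW} give a categorical version of the Chu stage.

\subsection{Contribution and Outline}

Our contribution is a formulation of splitting that is preserved by each
inference separately, and can therefore be proved by induction on the length of
a proof. After recalling MAV in Section~\ref{sec:mav}, we proceed in three steps.
\begin{enumerate}
\item We define a set $T(P)$ of \emph{tests} by recursion on $P$
(Definition~\ref{def:tests}). The new ingredient is the clause for par:
\[
K\in T(P\parr Q)\quad\text{iff}\quad
K\parr Q\in T(P)\ \text{ and }\ K\parr P\in T(Q).
\]
\item We show that normal inferences preserve tests. It follows that
$K\in T(P)$ exactly when $K\parr P$ has a normal proof
(Theorem~\ref{thm:splitting}).
\item We deduce identity and cut from their principal cases, and then eliminate
all the co-rules by a single argument (Theorem~\ref{thm:main}).
\end{enumerate}

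From Atkey and Kokke we take the lower sets closed under $\with$, the facts
about them that we reprove in Lemma~\ref{lem:closed}, and the clauses of $T$ for
$\otimes$, $\lhd$, $\oplus$ and $\with$. Our clause for par removes the Chu
construction, which is the central step of their proof. With it go the algebras
and frames, the verification of the $*$-autonomous and duoidal laws, and the
interpretation of the co-rules. In their place we need only the short
Section~\ref{sec:cut}. The plan of deriving cut elimination from splitting is
Guglielmi's, and the reduction of co-rules to cut is standard in deep
inference~\cite{Guglielmi}. Unlike the earlier splitting proofs, ours has no
analysis of overlaps and no termination measure.

\section{The system MAV}\label{sec:mav}

We use the presentation of~\cite{AK}. \emph{Structures} are the syntax trees
generated from atoms $a$ by
\[
P,Q,R,S,K,L\ ::=\ a\mid\dual a\mid I\mid P\lhd Q\mid P\otimes Q\mid P\parr Q
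\mid P\with Q\mid P\oplus Q .
\]
The \emph{dual} $\dual P$ is obtained by exchanging $a$ with $\dual a$,
$\otimes$ with $\parr$, and $\with$ with $\oplus$ throughout $P$. It leaves $I$,
$\lhd$ and the order of arguments unchanged. Duality is an involution and
preserves size.

The \emph{equations} say that $\lhd$, $\otimes$ and $\parr$ are associative with
two-sided unit $I$, and that $\otimes$ and $\parr$ are commutative. They
generate a congruence $\simeq$. The \emph{rules} are the following, with arrows
running from conclusion to premise.
\[
\begin{array}{l@{\quad}l@{\qquad}l}
 & \text{rule} & \text{co-rule}\\[3pt]
\textsc{Interact} & P\parr\dual P\step I
 & I\step P\otimes\dual P\\
\textsc{Switch} & (P\otimes Q)\parr R\step P\otimes(Q\parr R) & \\
\textsc{Tidy} & I\with I\step I
 & I\step I\oplus I\\
\textsc{Sequence} & (P\lhd Q)\parr(R\lhd S)
 & (P\otimes R)\lhd(Q\otimes S)\\
 & \qquad\step(P\parr R)\lhd(Q\parr S)
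 & \qquad\step(P\lhd Q)\otimes(R\lhd S)\\
\textsc{Left} & P\oplus Q\step P & P\step P\with Q\\
\textsc{Right} & P\oplus Q\step Q & Q\step P\with Q\\
\textsc{External} & (P\with Q)\parr R
 & (P\otimes R)\oplus(Q\otimes R)\\
 & \qquad\step(P\parr R)\with(Q\parr R)
 & \qquad\step(P\oplus Q)\otimes R\\
\textsc{Medial} & (P\lhd Q)\with(R\lhd S)
 & (P\oplus R)\lhd(Q\oplus S)\\
 & \qquad\step(P\with R)\lhd(Q\with S)
 & \qquad\step(P\lhd Q)\oplus(R\lhd S)
\end{array}
\]
A \emph{step} applies a rule, a co-rule, or an equation in either direction, at
any position in a structure. A \emph{derivation} $P\step^{*}Q$ is a finite
sequence of steps, and a \emph{proof} of $P$ is a derivation $P\step^{*}I$.
We use only one fact about the co-rules: if $P\step Q$ is an instance of a
co-rule, then $\dual Q\step\dual P$ is an instance of the rule beside it.

\begin{definition}
A derivation is \emph{normal} if it contains no co-rule and uses
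\textsc{Interact} only in the form $\dual a\parr a\step I$, called
\textsc{AtomInteract}. We write $P\le Q$ if there is a normal derivation
$P\step^{*}Q$.
\end{definition}

The relation $\le$ is a preorder that contains $\simeq$, and every connective is
monotone for it. Our goal is to show that $P\step^{*}I$ implies $P\le I$.

\section{Tests and Splitting for MAV}\label{sec:tests}

This section concerns normal derivations only. Write $K\perp P$ if
$K\parr P\le I$. This relation is symmetric. We will compute the set
$P^\perp=\{K\mid K\perp P\}$ by recursion on $P$.

\subsection{Closed Sets}

\begin{definition}
A set $X$ of structures is \emph{closed} if $K\le L$ and $L\in X$ imply
$K\in X$, and if $K,L\in X$ implies $K\with L\in X$. For any $X$, let $\cl X$ be
the least closed set containing $X$. We call the elements of $X$ its
\emph{generators}, and abbreviate $\cl{\{K\}}$ to $\cl K$. We also write
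\begin{align*}
X\parr Y&=\{K\parr L\mid K\in X,\ L\in Y\}, &
X/R&=\{K\mid K\parr R\in X\},\\
X\lhd Y&=\{K\lhd L\mid K\in X,\ L\in Y\}, &
\down X&=\{K\mid K\le L\text{ for some }L\in X\}.
\end{align*}
\end{definition}

Intersections of closed sets are closed, and membership of a closed set is
invariant under $\simeq$. To show that $\cl X$ is contained in a closed set, it
suffices to check the generators.

\begin{lemma}\label{lem:closed}
Let $X$ and $Y$ be sets of structures.
\begin{enumerate}
\item $\cl I=\down\{I\}$.
\item If $X$ is closed, so is $X/R$. In particular, $P^\perp=\cl I/P$ is closed.
\item $\cl{\cl X\parr Y}=\cl{X\parr Y}=\cl{X\parr\cl Y}$.
\item If $X$ and $Y$ are closed, then $\cl{X\lhd Y}=\down(X\lhd Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\down\{I\}$ is closed, since $K,L\le I$ gives
$K\with L\le I\with I\le I$ by \textsc{Tidy}.

(ii) Downward closure follows from monotonicity of $\parr$. For $K,L\in X/R$,
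\textsc{External} gives $(K\with L)\parr R\le(K\parr R)\with(L\parr R)\in X$.

(iii) For each $L\in Y$, the closed set $\cl{X\parr Y}/L$ contains $X$, hence
$\cl X$. So $\cl{\cl X\parr Y}\subseteq\cl{X\parr Y}$. The converse is
immediate, and the second equality is symmetric.

(iv) The set $\down(X\lhd Y)$ is closed, since for $K,K'\in X$ and $L,L'\in Y$,
\textsc{Medial} gives
$(K\lhd L)\with(K'\lhd L')\le(K\with K')\lhd(L\with L')\in X\lhd Y$.
\end{proof}

\subsection{Tests}

\begin{definition}\label{def:tests}
The set $T(P)$ of \emph{tests} of $P$ is defined by recursion on the syntax tree:
\begin{align*}
T(P)&=\cl{\dual P}\quad\text{for }P=I,\ a,\ \dual a, &
T(P\oplus Q)&=\cl{T(P)\cup T(Q)},\\
T(P\otimes Q)&=\cl{T(P)\parr T(Q)}, &
T(P\with Q)&=T(P)\cap T(Q),\\
T(P\lhd Q)&=\cl{T(P)\lhd T(Q)}, &
T(P\parr Q)&=(T(P)/Q)\cap(T(Q)/P).
\end{align*}
\end{definition}

Every $T(P)$ is closed, by Lemma~\ref{lem:closed}(ii).

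\begin{remark}
The Chu model of~\cite{AK} assigns to $P$ a pair of closed sets $(P^+,P^-)$.
There, $K\in(P\parr Q)^+$ means that $\{K\}\parr Q^-\subseteq P^+$ and
$\{K\}\parr P^-\subseteq Q^+$. We put the structures $Q$ and $P$ themselves in
place of the sets $Q^-$ and $P^-$. The clause then depends on syntax and no
longer defines an operation of an algebra, but it needs no second component.
\end{remark}

\begin{lemma}\label{lem:pass}
$T(P)\subseteq P^\perp$ for every $P$.
\end{lemma}

\begin{proof}
First note that, by \textsc{Switch},
\begin{equation}\label{eq:absorb}
K\perp P\quad\text{implies}\quad
K\parr(P\otimes Q)\le Q\otimes(P\parr K)\le Q\otimes I\simeq Q .
\end{equation}
We use induction on the structure. Since each $P^\perp$ is closed, we need only
check generators in the clauses that have them. The case of $I$ is a unit law,
and the atomic cases are \textsc{AtomInteract}. For the connectives, the
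induction hypothesis leaves the following checks.
\begin{itemize}
\item[$\otimes$:] If $K\perp P$ and $L\perp Q$, then
$K\parr L\parr(P\otimes Q)\le L\parr Q\le I$ by~\eqref{eq:absorb}.
\item[$\lhd$:] If $K\perp P$ and $L\perp Q$, then
$(K\lhd L)\parr(P\lhd Q)\le(K\parr P)\lhd(L\parr Q)\le I$ by \textsc{Sequence}.
\item[$\oplus$:] If $K\perp P$ or $K\perp Q$, then $K\perp P\oplus Q$ by
\textsc{Left} or \textsc{Right}.
\item[$\with$:] If $K\perp P$ and $K\perp Q$, then $K\perp P\with Q$ because
$K^\perp$ is closed.
\item[$\parr$:] If $K\parr Q\perp P$, then $K\perp P\parr Q$ by the equations.
\qedhere
\end{itemize}
\end{proof}

\subsection{Splitting}

The converse inclusion comes from the fact that tests pass from the premise of a
normal derivation to its conclusion.

\begin{proposition}\label{prop:invariant}
If $P\le Q$, then $T(Q)\subseteq T(P)$.
\end{proposition}

\begin{proof}
It suffices to treat one step. We consider equations and rules applied at the
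root, and then contexts.

\smallskip\noindent\emph{Equations.}
We show that the two sides have the same tests.
\begin{itemize}
\item[$\otimes$:] Commutativity follows from $K\parr L\simeq L\parr K$. By
Lemma~\ref{lem:closed}(iii), both bracketings of $P\otimes Q\otimes R$ have the
tests $\cl{T(P)\parr T(Q)\parr T(R)}$, and
$T(P\otimes I)=\cl{T(P)\parr\{I\}}=T(P)$.
\item[$\lhd$:] By Lemma~\ref{lem:closed}(iv) and monotonicity, both bracketings
of $P\lhd Q\lhd R$ have the tests $\down(T(P)\lhd T(Q)\lhd T(R))$. Using also
(i), $T(P\lhd I)=\down(T(P)\lhd\{I\})=T(P)$, and likewise for $I\lhd P$.
\item[$\parr$:] The clause is symmetric. Both bracketings of $P\parr Q\parr R$
unfold to
\[
\bigl(T(P)/(Q\parr R)\bigr)\cap\bigl(T(Q)/(P\parr R)\bigr)
\cap\bigl(T(R)/(P\parr Q)\bigr).
\]
Finally, $T(P\parr I)=T(P)\cap P^\perp=T(P)$ by Lemma~\ref{lem:pass}.
\end{itemize}

\noindent\emph{Rules.}
We show that every test of the right side is a test of the left side. Again it
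is enough to check generators.
\begin{itemize}
\item \textsc{Tidy}, \textsc{Left} and \textsc{Right} are immediate from the
definition.
\item \textsc{AtomInteract}. We have $I\parr a\in T(\dual a)$ and
$I\parr\dual a\in T(a)$, so $I\in T(\dual a\parr a)$.
\item \textsc{Medial}. If $K\in T(P)\cap T(R)$ and $L\in T(Q)\cap T(S)$, then
$K\lhd L$ lies in both $T(P\lhd Q)$ and $T(R\lhd S)$.
\item \textsc{External}. Let $K\in T(P\parr R)\cap T(Q\parr R)$. Then $K$ is a
test of $(P\with Q)\parr R$, since
\begin{align*}
K\parr R&\in T(P)\cap T(Q)=T(P\with Q),\\
K\parr(P\with Q)&\le(K\parr P)\with(K\parr Q)\in T(R).
\end{align*}
\item \textsc{Sequence}. Let $K\in T(P\parr R)$ and $L\in T(Q\parr S)$. Then
$K\lhd L$ is a test of $(P\lhd Q)\parr(R\lhd S)$, since
\begin{align*}
(K\lhd L)\parr(R\lhd S)&\le(K\parr R)\lhd(L\parr S)\in T(P\lhd Q),\\
(K\lhd L)\parr(P\lhd Q)&\le(K\parr P)\lhd(L\parr Q)\in T(R\lhd S).
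\end{align*}
\item \textsc{Switch}. Let $K\in T(P)$ and $L\in T(Q\parr R)$. Then $K\parr L$
is a test of $(P\otimes Q)\parr R$, since
\begin{align*}
(K\parr L)\parr R&\simeq K\parr(L\parr R)\in T(P\otimes Q),\\
(K\parr L)\parr(P\otimes Q)&\le L\parr Q\in T(R).
\end{align*}
The last line uses Lemma~\ref{lem:pass} and~\eqref{eq:absorb}.
\end{itemize}

\noindent\emph{Contexts.}
Suppose that $P\le Q$ and $T(Q)\subseteq T(P)$. By induction on the context, it
suffices to show that the inclusion survives placing $P$ and $Q$ under one
connective. The clauses for $\otimes$, $\lhd$, $\oplus$ and $\with$ are monotone
functions of the tests of the two arguments. For $\parr$, let
$K\in T(Q\parr R)$. Then $K\parr R\in T(Q)\subseteq T(P)$ and
$K\parr P\le K\parr Q\in T(R)$, so $K\in T(P\parr R)$. The other argument
position is symmetric.
\end{proof}

\begin{theorem}[Splitting]\label{thm:splitting}
$T(P)=P^\perp$ for every $P$.
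\end{theorem}

\begin{proof}
If $K\parr P\le I$, then Proposition~\ref{prop:invariant} gives
\[
I\in T(I)\subseteq T(K\parr P)\subseteq T(P)/K,
\]
so $K\in T(P)$. The other inclusion is Lemma~\ref{lem:pass}.
\end{proof}

\begin{remark}
For $P\lhd Q$, the theorem and Lemma~\ref{lem:closed}(iv) give the form of
splitting recalled in the introduction. The clause for par explains why no
measure was needed. The invariant $I\in T(P_1\parr\dots\parr P_n)$ says that
\emph{every} $P_i$ is split by the par of the others, recursively down to its
atoms. So where the usual proof has to split a newly constructed proof a second
time, the second splitting is already part of the invariant.
\end{remark}

\section{Cut Elimination and Proof Normalisation}\label{sec:cut}

From now on we use Theorem~\ref{thm:splitting} to pass freely between $T(P)$ and
$P^\perp$. This lets us treat every cut as a principal one.

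\begin{lemma}[Identity and cut]\label{lem:cut}
For every $P$:
\begin{enumerate}
\item $\dual P\perp P$;
\item for all $K$ and $L$, if $K\perp P$ and $L\perp\dual P$, then $K\perp L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove each part by induction on the size of $P$. Both statements are
unchanged by replacing $P$ with $\dual P$, so we may assume that $P$ is not of
the form $Q\parr R$ or $Q\with R$.

(i) If $P$ is $I$, $a$ or $\dual a$, then $\dual P$ is a generator of $T(P)$.
By the induction hypothesis the same holds for $Q\otimes R$ and $Q\lhd R$. For
$P=Q\oplus R$, both $\dual Q$ and $\dual R$ are generators, so
$\dual P=\dual Q\with\dual R\in T(P)$.

(ii) Fix $L\perp\dual P$. As $L^\perp$ is closed, we may assume that $K$ is a
generator of $T(P)$.
\begin{itemize}
\item $P$ is $I$, $a$ or $\dual a$. Then $K=\dual P$, so $K\perp L$ by
assumption.
\item $P=Q\oplus R$. By symmetry, suppose $K\perp Q$. We have
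$L\in T(\dual Q\with\dual R)\subseteq T(\dual Q)$, so the hypothesis for $Q$
gives $K\perp L$.
\item $P=Q\otimes R$. Then $K=K_1\parr K_2$ with $K_1\perp Q$ and $K_2\perp R$.
Since $L\parr\dual R\perp\dual Q$, the hypothesis for $Q$ gives
$K_1\perp L\parr\dual R$, that is, $K_1\parr L\perp\dual R$. The hypothesis for
$R$ now gives $K_2\perp K_1\parr L$, that is, $K\perp L$.
\item $P=Q\lhd R$. Then $K=K_1\lhd K_2$ with $K_1\perp Q$ and $K_2\perp R$. As
$K^\perp$ is closed and $L\in T(\dual Q\lhd\dual R)$, we may also assume that
$L=L_1\lhd L_2$ with $L_1\perp\dual Q$ and $L_2\perp\dual R$. By
\textsc{Sequence} and the hypotheses for $Q$ and $R$,
$K\parr L\le(K_1\parr L_1)\lhd(K_2\parr L_2)\le I$.
\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Generalised cut elimination]\label{thm:main}
Every structure that has a proof in MAV has a normal proof.
\end{theorem}

\begin{proof}
We claim that every step $P\step Q$ of MAV satisfies
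$Q^\perp\subseteq P^\perp$.

Suppose first that the step is at the root. If it is not a co-rule, then
$P\le Q$, using Lemma~\ref{lem:cut}(i) in the case of \textsc{Interact}. If it
is a co-rule, then $\dual Q\le\dual P$ for the same reason. Accordingly,
\[
P\parr\dual Q\le Q\parr\dual Q\le I
\qquad\text{or}\qquad
P\parr\dual Q\le P\parr\dual P\le I .
\]
In both cases $P\perp\dual Q$. By Lemma~\ref{lem:cut}(ii), $K\perp Q$ then
implies $K\perp P$.

The inclusion $Q^\perp\subseteq P^\perp$ survives placing $P$ and $Q$ under a
connective. For $\otimes$, $\lhd$, $\oplus$ and $\with$, this follows from
Theorem~\ref{thm:splitting} and monotonicity of the clauses for $T$. For
$\parr$, it follows from $(P\parr R)^\perp=(R\parr P)^\perp=P^\perp/R$.
Induction on the context proves the claim.

A proof $P\step^{*}I$ therefore gives $I\in I^\perp\subseteq P^\perp$, and so
$P\simeq I\parr P\le I$.
\end{proof}

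\section{Extensions and Future Work}

Two variants of MAV considered in~\cite{AK} are covered by the same argument.

\begin{description}
\item[BV] No normal step introduces an additive into a structure that has none.
Admissibility of the co-rules for BV is therefore a special case of
Theorem~\ref{thm:main}.

\item[Additive units] Add dual constants $\top$ and $\mathbf 0$, the normal rules
\[
\top\step I,\qquad \top\parr R\step\top,\qquad \top\step\top\lhd\top,
\]
and their duals as co-rules. Require closed sets to contain $\top$. The three
rules keep parts (i), (ii) and (iv) of Lemma~\ref{lem:closed} true,
respectively, and (iii) follows as before. Let $T(\top)$ be the set of all
structures, and put $T(\mathbf 0)=\cl\top$. Lemma~\ref{lem:pass} extends because
$K\parr\top\le\top\le I$ for all $K$. Proposition~\ref{prop:invariant} extends
because every structure is a test of $\top$, and also of $\top\parr R$, since
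$K\parr\top\le\top\in T(R)$. In Lemma~\ref{lem:cut} we may assume $P\ne\top$ by
duality, and $\mathbf 0$ is treated like an atom. The proof of
Theorem~\ref{thm:main} is unchanged.
\end{description}

Beyond the normalisation theorem, the construction of Atkey and Kokke yields a
sound and complete frame semantics, and it extends to the exponentials. We have
not addressed either of these. For the exponentials, the missing ingredient is a
clause for $T(?P)$ that supports both Proposition~\ref{prop:invariant} and
Section~\ref{sec:cut}. Our proof has also not been mechanised. It uses only
inductive definitions and constructive reasoning, so we expect a formalisation
to give an executable normaliser, as theirs does.

\end{document}
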